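\documentclass[journal]{IEEEtran}
\usepackage{amssymb,stmaryrd,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\EEx}{\hfill $\Diamond$}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\BMS}{\mathrm{BMS}}
\allowdisplaybreaks

\begin{document}
\title{The Price of Universality for Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the compound capacity of polar codes under successive
cancellation decoding for every family of binary-input memoryless
output-symmetric channels and every kernel. For Ar\i kan's kernel and the
class of all channels of capacity $1-\epsilon$, the optimal redundancy is
$\epsilon\ln\ln(1/\epsilon)+O(\epsilon)$, which exceeds the Shannon limit
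by an unbounded factor. For a general kernel this factor is unbounded if
and only if some partial distance equals two. We also show that any two
inequivalent channels of equal capacity incur a strict loss.
\end{abstract}

\section{History and Motivation}
A polar code \cite{Ari09} of length $2^n$ is spanned by a subset of the
rows of $G_2^{\otimes n}$, where
$G_2=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]$.
Under successive cancellation (SC) decoding, these codes achieve the
capacity $I(W)$ of every binary-input memoryless output-symmetric (BMS)
channel $W$. This remains true if $G_2$ is replaced by a larger kernel $G$
\cite{KSU10}. The subset of rows, however, has to be fitted to the channel.

Suppose that the receiver knows the channel, while the transmitter knows
only that it lies in a family $\cW$ of BMS channels. Unrestricted codes
then achieve the rate $\inf_{W\in\cW}I(W)$ \cite{BBT59}. Let $C_G(\cW)$ be
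the supremum of the rates achieved by sequences of polar codes with kernel
$G$ whose length grows and whose SC block error probability tends to zero
uniformly over $\cW$. We call $\Delta_G(\cW)=1-C_G(\cW)$ the
\emph{redundancy}. The family of greatest interest is $\BMS(I)$, the class
of all channels of capacity at least $I$. (By degradation, requiring
capacity exactly $I$ gives the same rate.) We write
\[
\Delta_G(\epsilon)=\Delta_G(\BMS(1-\epsilon)).
\]
The Shannon limit is $\Delta_G(\epsilon)\geq\epsilon$.

Hassani, Korada and Urbanke \cite{HKU09} gave upper and lower bounds that
converge to $C_{G_2}(P,Q)$ for a \emph{pair} of channels. They deduced a
strict loss for the erasure channel (BEC) and the symmetric channel (BSC)
of capacity $\frac12$. For the whole class they obtained
$0.404\leq C_{G_2}(\BMS(\frac12))\leq0.4817$. They left open how to compute
this number and whether other kernels help.

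The loss was later traced to the decoder \cite{Sas11}, and it can be
removed by leaving the Kronecker construction \cite{HaU14,SaW16}. For the
original construction, the good indices of two channels are nested if the
channels are ordered in the less noisy sense \cite{SuR14,SaW16}. Further
sufficient conditions for and against nesting appear in \cite{RSH16}. The
BSC is the noisiest channel of a given $\chi^2$-capacity
\cite{RoP19,HiS25}, and combining this with \cite{SuR14} gives
$\Delta_{G_2}(\epsilon)\leq(\frac14+o(1))\epsilon\log_2(1/\epsilon)$.
A channel degraded with respect to the whole class is studied in
\cite{LHU13}; we return to that work at the end of Section~\ref{sec:main}.
We know of no earlier result showing that
$\Delta_{G_2}(\epsilon)/\epsilon$ is unbounded.

We extend the theorem of \cite{HKU09} to all families and all kernels,
with an explicit speed of convergence for $G_2$
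(Theorem~\ref{the:family}). We show that the loss is strict for
\emph{every} pair of inequivalent channels of equal capacity
(Theorem~\ref{the:strict}). Our main result evaluates the limit for the
whole class at high rate (Theorem~\ref{the:main}):
\[
\Delta_{G_2}(\epsilon)=\epsilon\ln\ln(1/\epsilon)+O(\epsilon).
\]
We also determine exactly which kernels avoid the $\ln\ln$ factor
(Theorem~\ref{the:kernel}), and we raise the bound $0.404$ to $0.419$.

\section{Basic Constructions}
We use the following standard facts; see \cite[Chapter 4]{RiU08}. A BMS
channel is a mixture of BSCs whose crossover probability $p$ is known to
the receiver. Put $\xi=(1-2p)^2$ and $M=1-\xi$. We identify channels that
have the same law of $\xi$ and call them \emph{equivalent}. Let
$\mu_j=\E\xi^j$ and $u_j=1-\mu_j$. With $h_2$ the binary entropy function,
define
\[
\eta(m)=h_2\Bigl(\frac{1-\sqrt{1-m}}2\Bigr)
=1-\sum_{j\geq1}c_j(1-m)^j,
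\]
where $c_j=1/(2j(2j-1)\ln2)$ and $\sum_jc_j=1$. The entropy $H=1-I$ and
the Bhattacharyya parameter are
\[
H(W)=\E\eta(M)=\sum_jc_ju_j,\qquad Z(W)=\E\sqrt M.
\]
The function $\eta$ is increasing and concave, and
$Z^2\leq u_1\leq H\leq Z$. The relation $m=4p(1-p)$ gives $p\geq m/4$ and
$p=m/4+O(m^2)$. Hence
\begin{equation}\label{equ:eta}
\frac m4\log_2\frac4m\leq\eta(m)\leq\frac m4\log_2\frac1m+O(m).
\end{equation}

The check convolution $\boxast$ multiplies independent copies of $\xi$,
so it multiplies the moments $\mu_j$. In particular,
$Z(A\boxast B)\leq Z(A)+Z(B)$. For the variable convolution $\circledast$,
the chain rule gives
\begin{equation}\label{equ:plus}
H(W\circledast W)=2H(W)-H(W\boxast W)=\sum_jc_ju_j^2.
\end{equation}
With $Z=Z(W)$ we have $Z(W\circledast W)=Z^2$ and
\begin{equation}\label{equ:minus}
Z\sqrt{2-Z^2}\leq Z(W\boxast W)\leq2Z-Z^2.
\end{equation}
The left inequality is Jensen's, since $\sqrt{x^2+y^2-x^2y^2}$ is convex
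in each variable on $[0,1]$.

\begin{definition}[Kernels and Types]
Let $G$ be an invertible binary matrix with rows $g_0,\dots,g_{\ell-1}$,
and let $K_i=g_i+\mathrm{span}\{g_j:j>i\}$. The \emph{partial distance}
$d_i$ is the minimum weight in $K_i$. Let $a_i$ be the number of words of
weight one in $K_i$. We call $G$ a \emph{kernel} if some $d_i\geq2$;
equivalently, no column permutation of $G$ is upper triangular.

For uniform $U$, send $X=UG$ over $\ell$ copies of $W$, with output $Y$.
Let $W^i$ be the channel from $U_i$ to $(Y,U_0^{i-1})$. For a \emph{type}
$\sigma\in\{0,\dots,\ell-1\}^n$, define $W^\sigma$ recursively by
$W^{\sigma i}=(W^\sigma)^i$, and let $\cW^\sigma=\{W^\sigma:W\in\cW\}$.
\end{definition}

The sets $K_i$ partition the nonzero words, so $\sum_ia_i=\ell$. The chain
rule gives $\sum_iH(W^i)=\ell H(W)$. For $G_2$ we have $W^0=W\boxast W$,
$W^1=W\circledast W$, $a_0=2$ and $d_1=2$.

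We need three results from \cite{KSU10}.
\begin{itemize}
\item[(K1)] $Z(W^i)\leq2^\ell Z(W)^{d_i}$, and $W^i$ is degraded with
respect to $W^{\circledast d_i}$.
\item[(K2)] The SC block error probability lies between the maximum and
the sum of the bit error probabilities of the channels $W^\sigma$ that
carry information.
\item[(K3)] If $V$ has a finite output alphabet and
$0<\beta<(\log_\ell2)/\ell$, then the fraction of types of length $n$ with
$Z(V^\sigma)\leq2^{-\ell^{n\beta}}$ tends to $I(V)$.
\end{itemize}

\begin{lemma}[One Step]\label{lem:step}
If $a_i\geq1$, then $W^i=W^{\boxast a_i}\boxast B$ for a BMS channel $B$
with $Z(B)\leq2^\ell Z(W)^2$. Further, there is an index $i_0$ such that
$a_{i_0}\geq2$ and $W^{i_0}=W^{\boxast a_{i_0}}$ for all $W$.
\end{lemma}
\begin{IEEEproof}
Let $J_i$ be the set of positions whose unit vector lies in $K_i$.
Flipping $X_j$ with $j\in J_i$ flips $U_i$ and leaves $U_0^{i-1}$
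unchanged. Thus $U_i=T+\sum_{j\in J_i}X_j$, where $T$ and $U_0^{i-1}$ are
linear functions of the coordinates outside $J_i$.

By symmetry, condition on $U_0^{i-1}=0$. The coordinates outside $J_i$ are
then uniform on a linear code and independent of those in $J_i$. If $T$
vanishes on this code, let $B$ be noiseless. Otherwise, let $B$ be the
channel from $T$ to the outputs outside $J_i$. A word with $T=1$, padded
with zeros, lies in $K_i$ and avoids $J_i$, so its weight is at least two.
The Bhattacharyya union bound gives $Z(B)\leq2^\ell Z(W)^2$.

Let $i_0$ be the first index with $a_i\neq1$. Each $U_i$ depends only on
the coordinates in $J_0\cup\dots\cup J_i$. Hence $U_0^{i_0-1}$ determines
the coordinates in $J_0\cup\dots\cup J_{i_0-1}$, and with them $T$. So $B$
is noiseless. The case $a_{i_0}=0$ is impossible, since $U_{i_0}$ is
independent of $U_0^{i_0-1}$.
\end{IEEEproof}

The next lemma is known. It combines van Dijk's concavity criterion
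\cite{vDi97} with the nesting theorem of \cite{SuR14,SaW16}; for its last
sentence see \cite[Lemma 6]{Gu26}. We include a proof that covers all
kernels and output alphabets. For $0\leq\theta<1$ let
$F_W(\theta)=\E[\xi/(1-\theta\xi)]$.

\begin{lemma}[Comparison]\label{lem:compare}
If $F_W\geq F_V$, then $H(W^\sigma)\leq H(V^\sigma)$ for all $\sigma$. The
hypothesis holds if $\E\min\{M_W,m\}\leq\E\min\{M_V,m\}$ for all
$m\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
For an input of bias $t=\E(-1)^X$, the mutual information across $W$ is
$I_W(t)=\sum_jc_j\mu_j(1-t^{2j})$. Thus $I_W''(t)=-F_W(t^2)/\ln2$, and
$I_W-I_V$ is concave. For a Markov chain $U-X-Y$ we have
$I(U;Y)=I_W(t)-\E I_W(t_U)$, where $t_U$ is the bias given $U$. By Jensen's
inequality, $I(U;Y)$ is at least as large for $W$ as for $V$. Now replace
$V$ by $W$ one position at a time, and apply this fact conditionally on
the previous bits and the outputs at the other positions. This proves the
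first claim.

If $\psi$ is continuous, increasing and concave on $[0,1]$, smooth on
$(0,1]$, and $\psi(0)=0$, then
\begin{equation}\label{equ:rep}
\psi(z)=\psi'(1)z+\int_0^1|\psi''(m)|\min\{z,m\}\,dm.
\end{equation}
The second claim follows by taking $\psi(z)=z/(1-\theta+\theta z)$, for
which $(1-\theta)F_W(\theta)=1-\E\psi(M_W)$.
\end{IEEEproof}

We now bound a whole class by a single channel. The idea of taking a
pointwise maximum over the class is due to Liu, Hassani and Urbanke
\cite{LHU13}, who work with degradation. Let $\Phi(0)=0$, and for
$0<\epsilon\leq1$ let
\[
\Phi(\epsilon)=\frac{\epsilon}{2\ln2}
+\int_0^1m|\eta''(m)|\min\Bigl\{1,\frac{\epsilon}{\eta(m)}\Bigr\}dm.
\]

\begin{lemma}[A Common Worse Channel]\label{lem:envelope}
There is a BMS channel $V_\epsilon$ with $H(V_\epsilon)=\Phi(\epsilon)$
such that $H(W^\sigma)\leq H(V_\epsilon^\sigma)$ for all
$W\in\BMS(1-\epsilon)$ and all $\sigma$. Further,
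\begin{equation}\label{equ:Phi}
\Phi(\epsilon)\leq\epsilon\bigl(\ln\ln(4/\epsilon)+1\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $\eta$ is increasing and concave,
$\min\{z,m\}\leq\eta(z)\,m/\eta(m)$. Every $W$ in the class therefore
satisfies
\[
\E\min\{M_W,m\}\leq\Gamma(m):=\min\{m,\epsilon m/\eta(m)\}.
\]
Substituting $c_j\ln2=\int_0^1t^{2j-2}(1-t)\,dt$ into the series for
$\eta$ gives
\[
\frac{\eta(m)}m=\int_0^1\frac1{1-t^2+t^2m}\,\frac{dt}{(1+t)\ln2}.
\]
So $m/\eta(m)$ is a weighted harmonic mean of nondecreasing affine
functions. It is thus concave and nondecreasing, and so is $\Gamma$. As
$0\leq\Gamma(m)\leq m$, the right derivative of $\Gamma$ is the tail
function of a random variable $M\in[0,1]$, and
$\E\min\{M,m\}=\Gamma(m)$. Let $V_\epsilon$ be the corresponding channel.
Lemma~\ref{lem:compare} applies, and \eqref{equ:rep} with $\psi=\eta$
gives $H(V_\epsilon)=\Phi(\epsilon)$.

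Finally,
\[
m|\eta''(m)|=\frac1{2\ln2}\sum_{k\geq0}\frac{(1-m)^k}{(2k+1)(2k+3)}
\leq\frac1{4\ln2}.
\]
Split the integral defining $\Phi$ at $m=\epsilon$ and use
\eqref{equ:eta}. We obtain
\[
\frac{\Phi(\epsilon)}\epsilon\leq\frac3{4\ln2}
+\int_\epsilon^1\frac{dm}{m\ln(4/m)}\leq\ln\ln\frac4\epsilon+1.
\]
\end{IEEEproof}

\section{Main Results}\label{sec:main}
For a nonempty family $\cW$, put
\[
\bar H(\sigma)=\sup_{W\in\cW}H(W^\sigma),\qquad
\bar Z(\sigma)=\sup_{W\in\cW}Z(W^\sigma).
\]
The convergence proof in \cite{HKU09} discards the types on which one of
the two channels has not polarized. For an infinite family this could
discard every type. We show instead that the supremum itself polarizes.

\begin{theorem}[Compound Rate of an Arbitrary Family]\label{the:family}
For every kernel $G$, every family $\cW$ and every $n$,
\begin{equation}\label{equ:bounds}
\frac1{\ell^n}\sum_{|\sigma|=n}\bar H(\sigma)\leq\Delta_G(\cW)
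\leq\frac1{\ell^n}\sum_{|\sigma|=n}\Phi(\bar H(\sigma)).
\end{equation}
Both sides converge to $\Delta_G(\cW)$, and the left side is nondecreasing
in $n$. For $G_2$, the quantity $2^{-n}\sum_{|\sigma|=n}\bar Z(\sigma)$ is
also an upper bound. It exceeds the left side by at most $(55/64)^{n/2}$.
\end{theorem}
\begin{IEEEproof}
Let $\bar H_n$ be the value of $\bar H$ on the first $n$ digits of a
uniformly random sequence. By the chain rule, $\bar H_n$ is a bounded
submartingale. It therefore converges almost surely to a limit
$\bar H_\infty$, and $\E\bar H_n\uparrow\E\bar H_\infty$.

Let $i_0$ be as in Lemma~\ref{lem:step}. For a channel of entropy $h$ we
have $\mu_1\geq1-h$ and, by Jensen's inequality, $u_1\geq\eta^{-1}(h)$.
Hence
\[
H(W^{i_0})\geq H(W\boxast W)=h+\sum_jc_j\mu_ju_j\geq h+\delta(h),
\]
where $\delta(h)=c_1(1-h)\eta^{-1}(h)$ is continuous and positive on
$(0,1)$. Taking channels that approach the supremum gives
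$\bar H(\sigma i_0)\geq\bar H(\sigma)+\delta(\bar H(\sigma))$. The digit
$i_0$ occurs infinitely often, so $\bar H_\infty\in\{0,1\}$ almost surely.

Consider a code of length $\ell^n$ with block error probability at most
$P_B<\frac12$ on all of $\cW$. By (K2) and Fano's inequality, each of its
information types has $\bar H(\sigma)\leq h_2(P_B)$. Its rate is thus at
most $(1-\E\bar H_n)/(1-h_2(P_B))$. This proves
$\Delta_G(\cW)\geq\E\bar H_\infty\geq\E\bar H_n$.

For achievability, fix $n$. For each $\sigma$ of length $n$, choose a
finite-output degraded version $V$ of $V_{\bar H(\sigma)}$ whose capacity
is arbitrarily close to $1-\Phi(\bar H(\sigma))$. By
Lemma~\ref{lem:envelope}, for every $W\in\cW$ the bit error probability of
$W^{\sigma\tau}$ is at most
\[
H(W^{\sigma\tau})\leq H(V^\tau)\leq Z(V^\tau).
\]
Use the types $\sigma\tau$ with $\tau$ as in (K3), and let
$|\tau|\to\infty$. By (K2) this proves the right inequality in
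\eqref{equ:bounds}. Since $\Phi\leq1$ and $\Phi(0+)=0$, we have
$\limsup_n\E\Phi(\bar H_n)\leq\E\bar H_\infty$. So both sides converge to
$\Delta_G(\cW)$.

Now let $G=G_2$. As observed in \cite{HKU09}, \eqref{equ:minus} allows us
to use the BEC with erasure probability $\bar Z(\sigma)$ in place of $V$.
This gives the second upper bound. To estimate the gap we use a potential
function, as in \cite{HAU14}. The bounds in \eqref{equ:minus} are
continuous and increasing in $Z$, so they pass to suprema. With
$z=\bar Z(\sigma)$, we get
\[
\bar Z(\sigma1)=z^2,\qquad z\sqrt{2-z^2}\leq\bar Z(\sigma0)\leq2z-z^2.
\]
Let $f(z)=\sqrt{z(1-z^2)}$ and $t=z(1-z)\leq\frac14$. By the
Cauchy--Schwarz inequality,
\begin{align*}
&f(\bar Z(\sigma1))+f(\bar Z(\sigma0))\\
&\quad\leq f(z)\Bigl(\sqrt{z(1+z^2)}+\sqrt{(1-z^2)(2-z)}\Bigr)\\
&\quad\leq f(z)\sqrt{(1+t)(3-t)}\leq f(z)\sqrt{55}/4.
\end{align*}
The average of $f(\bar Z)$ over types of length $n$ is therefore at most
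$(55/64)^{n/2}$. It remains to note that
$\bar Z-\bar H\leq\bar Z-\bar Z^2\leq f(\bar Z)$.
\end{IEEEproof}

The limit formula gives
$\Delta_G(\cW)=\frac1\ell\sum_i\Delta_G(\cW^i)$. Hence, for every
prefix-free set $\mathcal P$ of types,
\begin{equation}\label{equ:prefix}
\Delta_G(\cW)\geq\sum_{\sigma\in\mathcal P}
\ell^{-|\sigma|}\Delta_G(\cW^\sigma).
\end{equation}
Equality holds if $\sum_{\sigma\in\mathcal P}\ell^{-|\sigma|}=1$. For
infinite $\mathcal P$, both statements follow by truncation, since
$0\leq\Delta_G\leq1$.

\begin{example}[Computing the Rate of the Whole Class]
For $k\geq2$, let $\mathcal N_k$ be the finite set of channels in
$\BMS(I)$ for which $M$ is uniform on a list of $k$ values from
$\{0,\frac1k,\dots,1\}$. Given $W\in\BMS(I)$, write $M=Q(t)$ with $Q$
nondecreasing and $t$ uniform on $[0,1)$. Define $W'\in\mathcal N_k$ by
$M'=\lfloor kQ(\lfloor kt\rfloor/k)\rfloor/k$. Then $W$ is degraded with
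respect to $W'$, and $\E(M-M')\leq2/k$. Concavity of $\eta$ gives
$H(W)-H(W')\leq\eta(2/k)$. This difference is the average of the $2^n$
nonnegative numbers $H(W^\sigma)-H(W'^\sigma)$, so each of them is at most
$2^n\eta(2/k)$. It follows that the finite expression
\[
\frac1{2^n}\sum_{|\sigma|=n}\min_{W'\in\mathcal N_k}I(W'^\sigma)
\]
is within $(55/64)^{n/2}+2^n\eta(2/k)$ of $C_{G_2}(\BMS(I))$. This provides
the numerical procedure that was missing in \cite{HKU09}, although not an
efficient one. \EEx
\end{example}

\begin{example}[The Class $\BMS(\frac12)$]
We show that $C_G(\BMS(\frac12))>0.419$ for every kernel. Let
$\iota(x)=\sum_jc_jx^j$, so that $I(W)=\E\iota(\xi)$. Let
$x_0=0.6083\ldots$ solve $\iota(x_0)=\frac12$, and put
$\kappa=\iota'(x_0)=0.966\ldots$. Since $c_j\geq0$, the ratio
\[
\frac{\iota(x)-\frac12-\kappa(x-x_0)}{(x-x_0)^2}
\]
is nondecreasing on $[0,1]$. Its value at $x=1$ is less than $0.8<\kappa$.
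Hence $I(W)\geq\frac12$ implies $\E[(\xi-x_0)+(\xi-x_0)^2]\geq0$, that is,
\[
\mu_1-\mu_2\leq(1-x_0)(2\mu_1-x_0)\leq\frac{1-x_0}{x_0}\mu_1^2
\leq0.644\,\mu_1^2.
\]
Also $\mu_1\geq I(W)\geq\frac12$. By the Cauchy--Schwarz inequality,
\[
\frac1{F_W(\theta)}\leq\frac{\mu_1-\theta\mu_2}{\mu_1^2}
\leq2(1-\theta)+0.644\,\theta.
\]
The right side equals $1/F_V(\theta)$ for the channel $V$ that has
$\xi=0.678$ with probability $1/1.356$ and $\xi=0$ otherwise. By
Lemma~\ref{lem:compare} and Theorem~\ref{the:family}, the compound rate is
at least $I(V)=\iota(0.678)/1.356>0.419$. \EEx
\end{example}

The strict loss found in \cite{HKU09} for one pair of channels occurs for
all pairs of equal capacity.

\begin{theorem}[Strict Loss]\label{the:strict}
Let $G$ be a kernel and let $I(P)=I(Q)=I$. Then $C_G(P,Q)=I$ if and only
if $P$ and $Q$ are equivalent.
\end{theorem}
\begin{IEEEproof}
Equivalent channels clearly cause no loss. Conversely, by
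\eqref{equ:bounds} and the chain rule,
\[
I-C_G(P,Q)\geq\frac1{2\ell^n}\sum_{|\sigma|=n}|I(P^\sigma)-I(Q^\sigma)|.
\]
Suppose that $P$ and $Q$ are inequivalent. A law on $[0,1]$ is determined
by its moments, so there is a first $j$ at which the moments differ, say
$\mu_j(P)>\mu_j(Q)$. Let $\sigma$ consist of $n$ copies of $i_0$, and put
$a=a_{i_0}^n$. Then $I(W^\sigma)=\sum_kc_k\mu_k(W)^a$. The moments are
nonincreasing in $k$, so
\[
I(P^\sigma)-I(Q^\sigma)\geq c_j\mu_j(P)^a-\mu_j(Q)^a.
\]
This is positive for large $n$.
\end{IEEEproof}

We now come to the size of the loss. From here on $\epsilon\to0$, and
implied constants depend only on the kernel unless stated otherwise.

\begin{theorem}[Redundancy of Ar\i kan's Kernel]\label{the:main}
\[
\epsilon\ln\ln\frac1\epsilon-O(\epsilon)\leq\Delta_{G_2}(\epsilon)
\leq\epsilon\ln\ln\frac4\epsilon+\epsilon.
\]
\end{theorem}

This is the case $\ell=2$ of the following classification.

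\begin{theorem}[Redundancy of a General Kernel]\label{the:kernel}
Let $G$ be an $\ell\times\ell$ kernel.
\begin{itemize}
\item[(a)] If some partial distance equals two, then
\[
\frac{2\epsilon\ln\ln(1/\epsilon)}{\ell\log_2\ell}-O(\epsilon)
\leq\Delta_G(\epsilon)\leq\epsilon\ln\ln\frac4\epsilon+\epsilon.
\]
\item[(b)] Otherwise, $\epsilon\leq\Delta_G(\epsilon)=O(\epsilon)$.
\end{itemize}
\end{theorem}

The upper bound in (a) follows from \eqref{equ:bounds} with $n=0$ and from
\eqref{equ:Phi}. We prove the lower bound in (a) in
Section~\ref{sec:converse}, and part (b) in Section~\ref{sec:kernels}.

\begin{example}[A Better Kernel]
The kernel
\[
G_3=\begin{bmatrix}1&0&0\\1&0&1\\1&1&1\end{bmatrix}
\]
has partial distances $1,1,3$. Therefore
$\Delta_{G_3}(\epsilon)/\Delta_{G_2}(\epsilon)\to0$. So a change of kernel
can increase the compound capacity, as was suggested in \cite{HKU09}. This
happens even though the error exponent of $G_3$ is only $\frac13$
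\cite{KSU10}, compared with $\frac12$ for $G_2$. \EEx
\end{example}

Remark: The arXiv version of \cite{LHU13} states that there is a channel
of capacity $(1-\epsilon)^2/(1-2p)$, where $h_2(p)=\epsilon$, that is
degraded with respect to all of $\BMS(1-\epsilon)$. This would give
$\Delta_{G_2}(\epsilon)\leq2\epsilon$, contrary to Theorem~\ref{the:main}.
The pointwise maximum $\epsilon(1-z)/h_2(\frac{1-z}2)$ on $[0,1-2p]$ is
computed correctly there, but it is then taken to be convex and is
replaced by its chord. Convexity fails for small $\epsilon$. At
$\epsilon=0.01$ and $z=0.9$, the function is about $0.0035$ and the chord
is about $0.0025$.

\section{A Matching Universal Converse}\label{sec:converse}
Consider first $G_2$ and the types $0^k1$. For each $k$ we will find a
channel of entropy $\epsilon$ that forces us to freeze a fraction of about
$\epsilon/(\log_2(1/\epsilon)-k)$ of all indices, all of them below the
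node $0^k1$. These subtrees are disjoint, so the losses add up to a
harmonic sum.

Let $W_{q,m}$ be the channel with $M=m$ with probability $q$ and $M=0$
otherwise. Its entropy is $q\eta(m)$. For an integer $a\geq1$, define
\[
\Psi_W(a)=\frac1{2a}\sum_jc_j\bigl(1-\mu_j(W)^a\bigr)^2.
\]
By \eqref{equ:plus}, $\Psi_W(2^k)=2^{-k-1}H(W^{0^k1})$ for $G_2$.

\begin{lemma}[Test Channels]\label{lem:test}
If $W=W_{q,m}$ and $\lambda=aq\geq1$, then
\[
\Psi_W(a)\geq\frac{qm}4\Bigl(1-\lambda m-\frac{2(1+\ln\lambda)}\lambda\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
We have $u_j=q(1-(1-m)^j)\geq qjm/(1+jm)$. By concavity of $1-e^{-y}$,
\[
1-\mu_j^a\geq1-e^{-\lambda jm/(1+jm)}
\geq\frac{1-e^{-\lambda jm}}{1+jm}.
\]
Also $c_j\geq1/(4j^2\ln2)$. The resulting summand decreases in $j$, so the
sum is at least the integral over $j\geq1$. With $y=\lambda jm$ this gives
\[
\Psi_W(a)\geq\frac{qm}{8\ln2}\int_{\lambda m}^\infty
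\Bigl(\frac{1-e^{-y}}y\Bigr)^2\frac{dy}{(1+y/\lambda)^2}.
\]
Now $\int_0^\infty(1-e^{-y})^2y^{-2}dy=2\ln2$. Removing the range
$[0,\lambda m]$ costs at most $\lambda m$. Inserting the factor
$(1+y/\lambda)^{-2}$ costs at most
\[
\int_0^\infty\min\{1,y^{-2}\}\min\{1,2y/\lambda\}\,dy
\leq\frac{2(1+\ln\lambda)}\lambda.
\]
The claim follows since $2\ln2>1$.
\end{IEEEproof}

To handle a general kernel, let $S=\{i:a_i\geq1\}$, and let $S^*$ be the
set of types with all digits in $S$. For $\sigma\in S^*$ put
$a_\sigma=\prod_ka_{\sigma_k}$. Iterating Lemma~\ref{lem:step} gives
\begin{equation}\label{equ:decomp}
W^\sigma=W^{\boxast a_\sigma}\boxast B_\sigma,
\end{equation}
where $B_\sigma$ is noiseless for the empty type and, for $i\in S$,
\begin{equation}\label{equ:recursion}
Z(B_{\sigma i})\leq a_iZ(B_\sigma)+2^\ell Z(W^\sigma)^2.
\end{equation}

Draw a random path whose digits are independent and equal $i$ with
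probability $a_i/\ell$. It has prefix $\sigma$ with probability
$\pi(\sigma)=a_\sigma\ell^{-|\sigma|}$. The \emph{level} of a prefix is its
number of digits $i$ with $a_i\geq2$. The prefixes of level $s$ have a
common value $a_\sigma=\alpha_s$, and
\[
\alpha_0=1,\qquad2\alpha_s\leq\alpha_{s+1}\leq\ell\alpha_s.
\]
Let $\nu_s\geq1$ be the number of prefixes of level $s$. The $\nu_s$ are
i.i.d.\ geometric variables and are independent of the sequence
$(\alpha_s)$. For $G_2$ the path is $000\dots$, with $\alpha_s=2^s$ and
$\nu_s=1$.

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{the:kernel}(a)]
Let $d_i=2$. Then $i\notin S$, so the types $\sigma i$ with
$\sigma\in S^*$ form a prefix-free set. By (K1), \eqref{equ:plus} and
\eqref{equ:decomp},
\[
H(W^{\sigma i})\geq H(W^\sigma\circledast W^\sigma)
\geq2a_\sigma\Psi_W(a_\sigma).
\]
Let $\bar\Psi(a)$ be the supremum of $\Psi_W(a)$ over $\BMS(1-\epsilon)$.
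Then \eqref{equ:prefix} and \eqref{equ:bounds} yield
\begin{equation}\label{equ:pathsum}
\Delta_G(\epsilon)\geq\frac2\ell\sum_{\sigma\in S^*}
\pi(\sigma)\bar\Psi(a_\sigma)
\geq\frac2\ell\,\E\sum_{s\geq0}\bar\Psi(\alpha_s).
\end{equation}

Put $\Lambda=\log_2(1/\epsilon)$. Suppose that $L=\Lambda-\log_2a$ lies in
$[L_*,\Lambda/2]$, where $L_*$ is a large absolute constant. Choose
$m=2^{-L}/L^2$ and $q=\epsilon/\eta(m)$. By \eqref{equ:eta},
$\eta(m)=\frac m4(L+O(\ln L))$, and $\lambda=aq=2^{-L}/\eta(m)$ lies in
$[L,4L]$. Further, $q\leq4L/a\leq2\Lambda2^{-\Lambda/2}\leq1$ for small
$\epsilon$. Thus $W_{q,m}$ is a channel of entropy $\epsilon$, and
Lemma~\ref{lem:test} gives
\[
\bar\Psi(a)\geq\epsilon\Bigl(\frac1L-O\Bigl(\frac{\ln L}{L^2}\Bigr)\Bigr).
\]

The numbers $L_s=\Lambda-\log_2\alpha_s$ start at $\Lambda$ and decrease in
steps of size between $1$ and $\log_2\ell$. Sum the last estimate over the
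$s$ with $L_s\in[L_*,\Lambda/2]$. The error terms add up to $O(\epsilon)$.
For the main terms,
\[
\sum_s\frac1{L_s}\geq\frac1{\log_2\ell}
\int_{L_*+\log_2\ell}^{\Lambda/2}\frac{dL}L
=\frac{\ln\ln(1/\epsilon)}{\log_2\ell}-O(1).
\]
Inserting this into \eqref{equ:pathsum} completes the proof.
\end{IEEEproof}

The same test channels show that, at high rate, the frozen sets of a fixed
number of channels can be almost disjoint.

\begin{corollary}[Finitely Many Channels]
Fix $r\geq1$. The supremum of $\Delta_{G_2}(\cW)$ over families of $r$
channels of capacity $1-\epsilon$ is $(r-o(1))\epsilon$.
\end{corollary}
\begin{IEEEproof}
Bounding $\bar H(\sigma)$ by the sum of the $r$ entropies gives the upper
bound $r\epsilon$. For the lower bound, fix a large $L$ and put
$L_i=L^{i+1}$ for $0\leq i\leq r$. For $1\leq i\leq r$, let $W_i=W_{q,m}$
with $m=2^{-L_i}$ and $q=\epsilon/\eta(m)$. Assign to $W_i$ the integers
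$k$ with
\[
L_i^22^{-L_i}\leq2^k\epsilon<2^{-L_{i-1}}.
\]
These ranges are disjoint. For small $\epsilon$ we have $q\leq1$ and all
these $k$ are positive.

In the rest of the proof, $o(1)$ refers to $L\to\infty$ and is uniform in
$\epsilon$. The $i$th range contains $(1-o(1))L_i$ integers. For each of
them, $\lambda=2^kq$ satisfies $\lambda\geq L_i$ and
$\lambda m\leq2^{-L}$. By Lemma~\ref{lem:test} and \eqref{equ:eta}, the
type $0^k1$ contributes at least $(1-o(1))\epsilon/L_i$ to
\eqref{equ:prefix}. The total is at least $(1-o(1))r\epsilon$.
\end{IEEEproof}

\section{Kernels with Bounded Loss}\label{sec:kernels}
If no partial distance equals two, then a digit outside $S$ essentially
cubes the Bhattacharyya parameter. To exploit this we need to bound
$Z(W^\sigma)$ for $\sigma\in S^*$, uniformly over the class. We begin with
the first factor in \eqref{equ:decomp}. Put
\[
w(a)=Z(W^{\boxast a})^2/a.
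\]
If $H(W)\leq\epsilon$, then
$w(a)\leq(1-\mu_1^a)/a\leq u_1\leq\epsilon$. The next lemma says that even
the sum of $w$ over all scales is of this order.

\begin{lemma}[Repeated Check Convolution]\label{lem:check}
Let $H(W)\leq\epsilon$. Let $\alpha_0,\dots,\alpha_t$ be positive integers
with $\alpha_{s+1}\geq2\alpha_s$ and $\alpha_t\leq1/\epsilon$. Then there
are numbers $v_0\leq\dots\leq v_t$ with $w(\alpha_s)\leq v_s$ and
$\sum_sv_s\leq K\epsilon$, where $K$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
Write $\sqrt{1-x}=\sum_jb_j(1-x^j)$, where $0\leq b_j=O(j^{-3/2})$. With
$y_j=\min\{1,au_j\}$, we have $Z(W^{\boxast a})\leq\sum_jb_jy_j$. Since
$1-x^j$ is concave in $j$, we have $u_k\leq(k/j)u_j$ for $k\geq j$. Thus
$y_k\leq y_k^{1/4}\leq(ky_j/j)^{1/4}$, and
\[
Z(W^{\boxast a})^2\leq2\sum_{j\leq k}b_jb_ky_jy_k
=O\Bigl(\sum_jj^{-2}y_j^{5/4}\Bigr).
\]
Summing two geometric series gives
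$\sum_{s\geq0}2^{-s}\min\{1,2^su\}^{5/4}=O(u)$. Therefore
\begin{equation}\label{equ:dyadic}
\sum_{s\geq0}w(2^s)=O\Bigl(\sum_jj^{-2}u_j\Bigr)=O(\epsilon).
\end{equation}

Next, \eqref{equ:minus} gives $w(2a)\geq(1-a\epsilon/2)w(a)$. Since
$\prod_{k\geq1}(1-2^{-k})>\frac14$, it follows that $w(a)\leq4w(a')$ for
powers of two $a\leq a'\leq2/\epsilon$.

Let $\hat\alpha_s$ be the least power of two that is at least $\alpha_s$.
These powers are distinct and at most $2/\epsilon$. As $Z(W^{\boxast a})$
is nondecreasing in $a$, we have $w(\alpha_s)\leq2w(\hat\alpha_s)$. Take
$v_s=2\max_{s'\leq s}w(\hat\alpha_{s'})$. Then
$v_s\leq8w(\hat\alpha_s)$, and \eqref{equ:dyadic} applies.
\end{IEEEproof}

The second factor in \eqref{equ:decomp} is controlled by a maximal function
of the random path of Section~\ref{sec:converse}:
\[
\rho_t=\max_{0\leq s\leq t}\frac{\nu_s+\dots+\nu_t}{t-s+1}\geq\nu_t\geq1.
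\]
Sample means form a reversed martingale, so Doob's maximal inequality gives
$\sup_t\E\rho_t^{7/2}<\infty$. Summation by parts shows that every
nonnegative nondecreasing sequence $(x_s)$ satisfies
\begin{equation}\label{equ:abel}
\sum_{s\leq t}\nu_sx_s\leq\rho_t\sum_{s\leq t}x_s.
\end{equation}

\begin{lemma}[Uniform Bound Along the Path]\label{lem:path}
If $\sigma$ is a prefix of level $t$ and $\alpha_t\epsilon\leq1$, then
$Z(W^\sigma)=O(\rho_t\sqrt{\alpha_t\epsilon})$ uniformly over
$W\in\BMS(1-\epsilon)$.
\end{lemma}
\begin{IEEEproof}
Write $\rho=\rho_t$ and $b=2^{\ell+1}$. If
$\rho^2\alpha_t\epsilon>1/(8b^2K)$, the claim follows from $Z\leq1$. Assume
the opposite inequality.

For a prefix $\tau$ of $\sigma$, let $e_\tau=Z(B_\tau)/a_\tau$. By
\eqref{equ:decomp},
\begin{equation}\label{equ:Zsplit}
Z(W^\tau)\leq\sqrt{a_\tau w(a_\tau)}+a_\tau e_\tau.
\end{equation}
Together with \eqref{equ:recursion}, this gives
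\[
e_{\tau i}\leq e_\tau+b\,w(a_\tau)+b\,a_\tau e_\tau^2.
\]
By Lemma~\ref{lem:check} and \eqref{equ:abel}, the sums over all prefixes
of $\sigma$ satisfy
\[
\sum_\tau w(a_\tau)\leq K\rho\epsilon,\qquad
\sum_\tau a_\tau\leq2\rho\alpha_t.
\]
We show by induction on $|\tau|$ that $e_\tau\leq E:=2bK\rho\epsilon$. For
the empty type, $e_\tau=0$. If the bound holds for all proper prefixes of
$\tau$, then
\[
e_\tau\leq bK\rho\epsilon+2b\rho\alpha_tE^2
=\tfrac12E+4b^2K\rho^2\alpha_t\epsilon\,E\leq E.
\]
Now \eqref{equ:Zsplit} yields
$Z(W^\sigma)\leq\sqrt{\alpha_t\epsilon}+2bK\rho\alpha_t\epsilon$. This
implies the claim, since $\alpha_t\epsilon\leq1\leq\rho$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{the:kernel}(b)]
Let $\cW=\BMS(1-\epsilon)$ and
$\mathcal T=\{\sigma\in S^*:a_\sigma\epsilon<1\}$. The types
$\sigma i\notin\mathcal T$ with $\sigma\in\mathcal T$ form a prefix-free
set. A uniformly random sequence almost surely contains a digit outside
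$S$, so \eqref{equ:prefix} holds with equality for this set.

The types with $i\in S$ have $a_{\sigma i}\geq1/\epsilon$. They contribute
at most $\sum\pi(\sigma i)/a_{\sigma i}\leq\epsilon$.

If $i\notin S$, then $d_i\geq3$, and (K1) gives
$\bar H(\sigma i)\leq2^\ell\bar Z(\sigma)^3$. By \eqref{equ:Phi},
$\Phi(x)=O(x^{5/6})$ on $[0,1]$. Hence
$\Delta_G(\cW^{\sigma i})=O(\bar Z(\sigma)^{5/2})$. Up to a constant
factor, these types therefore contribute at most
\[
\sum_{\sigma\in\mathcal T}\pi(\sigma)\frac{\bar Z(\sigma)^{5/2}}{a_\sigma}.
\]
Write this sum as an expectation over the random path and group the
prefixes by level. By Lemma~\ref{lem:path} and $\nu_t\leq\rho_t$, it is
\[
O\Bigl(\epsilon\,\E\sum_{t:\,\alpha_t\epsilon<1}
\rho_t^{7/2}(\alpha_t\epsilon)^{1/4}\Bigr).
\]
The $\rho_t$ are independent of $(\alpha_s)$, and their moments of order
$7/2$ are uniformly bounded. Since $\alpha_{t+1}\geq2\alpha_t$, the terms
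$(\alpha_t\epsilon)^{1/4}$ add up to at most $1/(1-2^{-1/4})$. The
contribution is thus $O(\epsilon)$.
\end{IEEEproof}

\section{Conclusion and Open Problems}
No fixed kernel achieves the compound capacity under SC decoding, even for
two inequivalent channels of the same capacity. For the whole class
$\BMS(1-\epsilon)$, Ar\i kan's kernel needs asymptotically
$\ln\ln(1/\epsilon)$ times the redundancy of an optimal code. The factor is
bounded exactly for the kernels that have no partial distance equal to two.

At moderate rates our results are less precise. The number
$C_{G_2}(\BMS(\frac12))$ can now be approximated to any accuracy in
principle, but we have only placed it between $0.419$ and the upper bound
$0.4817$ of \cite{HKU09}. An efficient algorithm would be of interest. We
have also not determined the leading constant in Theorem~\ref{the:kernel}
for $\ell>2$. In particular, how close to one can
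$\limsup_{\epsilon\to0}\Delta_G(\epsilon)/\epsilon$ be for a kernel of a
given size?

\end{document}
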